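\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\E}{\mathbb{E}}

\title{Detecting Generalized Synchronization without Choosing a Kernel Width\\[4pt]
\large A Scale-Free Kernel and the Exact Law of Its Canonical Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average of Gaussian kernels over all dyadic widths is proposed for analyzing generalized synchronization by kernel canonical correlation analysis. For baker's maps driving a nonlinear contracting response, the first eigenvalue computed from one orbit of length $N$ is proved to satisfy $1-\hat\rho=N^{-\beta_*+o(1)}$, with $\beta_*$ given by a pressure equation. In the example of Suetani, Iba and Aihara, this exponent determines the Lyapunov dimension exactly. It is also proved that, for a dissipative drive with $\beta_*<1$, any single Gaussian width for the drive, including the one selected by cross validation, performs worse on new data by a power of $N$.
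\end{abstract}

\section{Introduction}

Two coupled chaotic systems are in \emph{generalized synchronization} (GS) when the state of one is a continuous function of the state of the other, $y=\Phi(x)$~\cite{Rulkov}. The function $\Phi$ can be nondifferentiable even for a linear response~\cite{Hunt}. Recognizing such a relation in a time series remains an active subject~\cite{Amigo}.

Suetani, Iba and Aihara~\cite{SIA,SIA2} proposed \emph{Kernel Canonical Correlation Analysis} (Kernel CCA)~\cite{Akaho,BJ} for this purpose. For a linear map driven by the baker's map, they observed numerically that the first canonical correlation varies monotonically with the Lyapunov dimension $D_L$. They also suggested that cross validation gives an optimal width $\sigma$ of the Gaussian kernel. To our knowledge, neither point has been settled analytically.

The existing theory of Kernel CCA does not reach these questions. The consistency theorem of Ref.~\cite{FBG} assumes independent samples and a compact normalized cross-covariance operator. Under GS every function of $y$ is a function of $x$, so this operator is not compact when $y$ takes a continuum of values. Convergence rates are given in Refs.~\cite{Fan,Ullah,Gorecki}, the last of which allows dependent data and drops compactness. They concern additive estimation errors for a fixed kernel and do not determine how the correlation approaches one.

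In this paper, we use a kernel that contains all widths at once, and obtain three results.
\begin{enumerate}
\item For hyperbolic dynamics in any dimension, the training eigenvalue bounds the correlation on new data, so no testing data are needed (Theorem~\ref{T1}).
\item For baker's maps with a nonlinear response, $1-\hat\rho$ obeys an exact power law (Theorem~\ref{T2}). In the example of Ref.~\cite{SIA}, this turns the observed monotonicity into a formula for $D_L$ and a strongly consistent estimator of it (Corollary~\ref{C2}).
\item For a dissipative drive and rough GS, the new kernel outperforms the best single width by a power of $N$ (Theorem~\ref{T3}).
\end{enumerate}

Several ingredients are known. Sums of kernels over scales appear in Refs.~\cite{Kahane,Opfer}, and the advantage of variable widths in regression is discussed in Refs.~\cite{Gaiffas,Allerbo}. Concentration of a whitened covariance operator is standard for kernel ridge regression~\cite{Rudi}. Pressure equations give the dimensions of Weierstrass-type graphs~\cite{Bedford,Otani}. Our contribution is the matching upper and lower bounds for Kernel CCA and their consequences.

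\section{Kernel CCA}

Let $z_t=(x_t,y_t)\in\mathbb R^p\times\mathbb R^q$, $t=1,\dots,N$, be a bounded stationary time series. Take kernels $k$ for $x$ and $\ell$ for $y$, with reproducing kernel Hilbert spaces $\mathcal H_k,\mathcal H_\ell$ and centered Gram matrices $K_X,K_Y$. Kernel CCA solves
\begin{equation}\label{eig}
\begin{bmatrix}0&K_XK_Y\\K_YK_X&0\end{bmatrix}
\begin{bmatrix}\alpha\\\alpha'\end{bmatrix}
=\rho
\begin{bmatrix}K_X(K_X+\kappa I)&0\\0&K_Y(K_Y+\kappa I)\end{bmatrix}
\begin{bmatrix}\alpha\\\alpha'\end{bmatrix}.
\end{equation}
Let $\hat\rho$ be the largest eigenvalue and $\hat f,\hat g$ the corresponding functions. We write $\corr(\hat f,\hat g)$ for their correlation under the stationary law, with the functions held fixed. This is the quantity that cross validation estimates from a testing orbit.

Let $V$ denote variance under the stationary law, put $\lambda=\kappa/N$, and define
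\begin{equation}
\begin{split}
D(f,g)&=V\big(f(x)-g(y)\big)+\lambda(\|f\|^2+\|g\|^2),\\
T(f,g)&=D(f,0)+D(0,g).
\end{split}
\end{equation}
Hats indicate the same forms with the sample variance. The Rayleigh principle for Eq.~\eqref{eig} gives
\begin{equation}
1-\hat\rho=\hat\delta(\kappa):=\min_{f,g}\hat D/\hat T .
\end{equation}
Its population counterpart is $\delta(\kappa)=\inf D/T$.

By changing the sign of $g$, we may restrict these minima to pairs with nonnegative covariance. The ratio then has the form $(A+P)/(B+P)$, where $0\le A\le B$ and $P$ is the penalty. Hence:
\begin{quote}
(P) The minimum is nondecreasing in the penalty. It grows by at most a factor $R\ge1$ if the penalty grows by at most that factor.
\end{quote}

With $k_\sigma(x,x')=\exp(-|x-x'|^2/2\sigma^2)$, we propose the \emph{scale-free kernel}
\begin{equation}
k_*=\frac1L\sum_{j=0}^{L-1}k_{2^{-j}},\qquad L=1+\lceil2\log_2N\rceil .
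\end{equation}
Unless stated otherwise, $k=k_*$, and $\ell$ is either a Gaussian kernel of fixed width or the linear kernel $y\cdot y'$. The letters $C,c$ denote positive constants independent of $N$, and $\asymp$ means equality up to such factors.

The spectral density of $k_\sigma$ is proportional to $\sigma^pe^{-\sigma^2|\xi|^2/2}$. That of $k_*$ is therefore at least $cL^{-1}(1+|\xi|)^{-p}$ for $|\xi|\le N^2$. If the Fourier transform $\mathcal Ff$ is supported in this ball, then
\begin{equation}\label{sob}
\|f\|_{k_*}^2\le CL\int(1+|\xi|)^p|\mathcal Ff(\xi)|^2\,d\xi .
\end{equation}

\begin{proposition}\label{P1}
Let $k$ be any probability mixture of Gaussian kernels with widths in $[N^{-2},1]$, possibly chosen from the data. For every data set, $\ell$ and $\kappa$, we have $\hat\delta_{k_*}\le2^pL\,\hat\delta_k$.
\end{proposition}

\begin{proof}
If $2^{-j}\le\sigma\le2^{1-j}$, the spectral density of $k_\sigma$ is at most $2^p$ times that of $k_{2^{-j}}$. So $2^pLk_*-k$ is positive semidefinite, and $\|f\|_{k_*}^2\le2^pL\|f\|_k^2$. Apply (P).
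\end{proof}

To pass from the orbit to the invariant measure, we assume the following.
\begin{quote}
(M) For each $m$ there is a process $z^{(m)}$, jointly stationary with $z$ and with values in a fixed bounded set, such that $\E|z_0-z_0^{(m)}|$ and the absolute regularity coefficient of $z^{(m)}$ at lag $3m$ are both at most $Ce^{-cm}$.
\end{quote}
This holds for H\"older observables on a mixing Axiom~A attractor with its natural measure. One keeps only the Markov symbols at times $t-m,\dots,t+m$ and uses the exponential mixing of Gibbs measures~\cite{Bowen}.

\begin{theorem}\label{T1}
Assume (M) and $0<\kappa=\kappa_N\le N$. Put $\bar\kappa=\max(\kappa,\log^3N)$ and $\theta=\kappa/\bar\kappa$. There is $\epsilon_N=O((\log N)^{-1/2})$ such that almost surely, for all large $N$,
\begin{gather}
(1-\epsilon_N)\,\theta\,\delta(\bar\kappa)\le\hat\delta(\kappa)\le(1+\epsilon_N)\,\delta(\bar\kappa),\label{transfer}\\
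1-\corr(\hat f,\hat g)\le(1+\epsilon_N)\,\hat\delta(\kappa)/\theta,\label{cert}
\end{gather}
the latter whenever its right side is below one. The same holds when $\ell$ is also the scale-free kernel.
\end{theorem}

\begin{proof}
Put $\lambda=\bar\kappa/N$, $\phi(z)=(k_*(x,\cdot),\ell(y,\cdot))$ and $\psi=(1,\phi-\E\phi)$. Then $\|\psi\|^2\le B$ for a constant $B$, and $\psi$ has Lipschitz constant at most $CN^2$. Let $\Sigma=\E\,\psi\otimes\psi$, and let $\hat\Sigma$ be its sample version. We claim that, with $\epsilon=C(\log N)^{-1/2}$ and failure probability $O(N^{-2})$,
\begin{equation}\label{op}
(1-\epsilon)(\Sigma+\lambda)\preceq\hat\Sigma+\lambda\preceq(1+\epsilon)(\Sigma+\lambda).
\end{equation}

Choose $m\asymp\log N$ so that the bounds in (M) are at most $N^{-8}$. Replacing $z$ by $z^{(m)}$ changes $\Sigma$ and $\hat\Sigma$ by at most $N^{-2}\ll\epsilon\lambda$, outside an event of probability $O(N^{-4})$. We make this replacement.

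Split the times into $3m$ progressions of step $3m$, each with $n\ge N/6m$ terms. By Berbee's lemma~\cite{Berbee}, each progression can be coupled to an independent sample, with failure probability at most $n$ times the absolute regularity coefficient.

For such a sample, put $A_t=(\Sigma+\lambda)^{-1/2}(\psi_t\otimes\psi_t)(\Sigma+\lambda)^{-1/2}$ and $X_t=A_t-\E A_t$. With $U=B/\lambda$,
\[
\|X_t\|\le U,\qquad \sum_t\E X_t^2\preceq W:=nU\,\Sigma(\Sigma+\lambda)^{-1}.
\]
For independent centered self-adjoint matrices with these bounds, the intrinsic Bernstein inequality \cite[Theorem 7.3.1]{Tropp} states that
\[
\Pr\Big(\Big\|\sum_tX_t\Big\|\ge s\Big)\le\frac{8\operatorname{tr}W}{\|W\|}\exp\Big(-\frac{s^2}{2\|W\|+2Us/3}\Big)
\]
for $s\ge\|W\|^{1/2}+U/3$. It extends to our operators by increasing finite-dimensional compressions.

Since $\|\Sigma\|\ge1\ge\lambda$, we have $nU/2\le\|W\|\le nU$. Also $\operatorname{tr}W\le nU^2$ and $n/U\ge c\log^2N$. Taking $s=n\epsilon$ gives the bound $16Ue^{-n\epsilon^2/3U}$, which is at most $N^{-4}$ if the constant in $\epsilon$ is large. Averaging over the progressions proves Eq.~\eqref{op}. By the Borel--Cantelli lemma, it holds almost surely for all large $N$.

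Evaluate Eq.~\eqref{op} on the vector $(e,f,-g)$, $e\in\mathbb R$. The choice $e=0$ gives $\hat D\le(1+\epsilon)D$. Next let $e$ be the true mean of $f-g$ minus its sample mean. Since $(1-\epsilon)(1+\lambda)\ge\lambda$, this gives $\hat D\ge(1-\epsilon)D$. The same bounds follow for $T$, and Eq.~\eqref{transfer} follows from (P).

At the pair $(\hat f,\hat g)$, these bounds give $D/T\le(1+\epsilon_N)\hat\delta(\kappa)/\theta$, with $D,T$ taken at $\bar\kappa$. If $D/T<1$, the covariance is positive and
\[
\corr(\hat f,\hat g)\ge2\operatorname{cov}(\hat f,\hat g)/T=1-D/T. \qedhere
\]
\end{proof}

From now on, in results about $k_*$, we assume $\log\kappa=o(\log N)$. This includes a constant such as the value $\kappa=0.1$ of Ref.~\cite{SIA}.

\begin{corollary}\label{C1}
Assume (M). The following hold almost surely.
\begin{enumerate}
\item[(i)] If $y=\Phi(x)$ is nonconstant and $\Phi$ is H\"older with exponent $\tau\le1$, then $1-\hat\rho$ and $1-\corr(\hat f,\hat g)$ are at most $N^{-\min(1,2\tau/p)+o(1)}$.
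\item[(ii)] If $q=1$, $\ell$ is linear, and $y$ is not almost surely a function of $x$, then $1-\hat\rho=N^{-o(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Fix $g$ with $V(g)>0$, and extend $g\circ\Phi$ to a compactly supported H\"older function. Let $f$ be its smooth low-pass filtering at frequency $R=N^{1/p}$. The uniform error is $O(R^{-\tau})$. The shell $|\xi|\asymp2^j$ contributes $O(2^{j(p-2\tau)})$ to the integral in Eq.~\eqref{sob}. Thus
\[
\delta(\bar\kappa)\le CR^{-2\tau}+C(\bar\kappa/N)L^2\max(1,R^{p-2\tau}),
\]
and Theorem~\ref{T1} applies.

(ii) Every $f$ satisfies $\corr(f,y)^2\le V(\E[y|x])/V(y)<1$. So $\delta(\bar\kappa)\ge c$, and Eq.~\eqref{transfer} applies.
\end{proof}

\section{Results}

We now determine the exact exponent for a family of drive--response systems. Let $(a_i)$ and $(b_i)$, $i=1,\dots,r$, be positive probability vectors with $r\ge2$. Divide $[0,1]$ into consecutive intervals of lengths $a_i$, and let $S_i$ be the increasing affine map of $[0,1]$ onto the $i$th one. With $B_i=b_1+\dots+b_i$, consider
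\begin{gather}
[x_1(t+1),x_2(t+1)]=\Big[S_i(x_1(t)),\frac{x_2(t)-B_{i-1}}{b_i}\Big]\quad\text{if }B_{i-1}\le x_2(t)<B_i,\label{baker}\\
y(t+1)=G(x_1(t),y(t)).\label{resp}
\end{gather}
Here $G:[0,1]\times J\to J$ is $C^2$, $J$ is a compact interval, and $0<|\partial_yG|<1$. We assume that $G(0,\cdot)$ and $G(1,\cdot)$ have the same fixed point $y_*$.

The contraction principle, applied to continuous functions equal to $y_*$ at both endpoints, gives a unique continuous $\Phi$ with
\begin{equation}
\Phi(S_iu)=G(u,\Phi(u)).
\end{equation}
Its graph $y=\Phi(x_1)$ is the attracting synchronization manifold. We assume that $\Phi$ is not constant, so $Y=\Phi([0,1])$ is an interval of positive length.

The natural measure of the drive is $\mu=\mu_1\times\mathrm{Leb}$, where $\mu_1=\sum_ib_i(S_i)_*\mu_1$. The data are a stationary orbit on the graph, and Kernel CCA is applied to $x=(x_1,x_2)$ and $y$.

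For a word $w=w_1\cdots w_n$, put
\[
S_w=S_{w_1}\circ\cdots\circ S_{w_n},\quad I_w=S_w[0,1],\quad a_w=\prod_ja_{w_j},\quad b_w=\prod_jb_{w_j}.
\]
Define $G_i=G$ and $G_{vw}(u,y)=G_v(S_wu,G_w(u,y))$. Then $\Phi(S_wu)=G_w(u,\Phi(u))$. Let $\gamma_w=\max|\partial_yG_w|$. For the empty word, all three weights equal one.

Two orbits following the same word approach each other exponentially, and $\log|\partial_yG|$ is Lipschitz. The chain rule therefore gives
\begin{equation}\label{dist}
|\partial_yG_w|\asymp\gamma_w,\quad\gamma_{vw}\asymp\gamma_v\gamma_w,\quad|\partial_uG_w|\le C\omega_w,\quad\omega_w:=\sum_{w=vv'}\gamma_va_{v'} .
\end{equation}
The oscillation of $\Phi$ on $I_w$ is thus at most $C\omega_w$, which decays exponentially in $|w|$. In particular, $\Phi$ is H\"older. The symbols of the orbit are independent, so freezing those outside $[t-m,t+m]$ verifies (M).

By Eq.~\eqref{dist}, there is a function $P$, the \emph{pressure}, such that
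\begin{equation}\label{press}
\sum_{|w|=n}b_w\gamma_w^2(a_wb_w)^{-s}\asymp e^{nP(s)} .
\end{equation}
It is continuous, strictly increasing and unbounded, with $P(0)<0$. Let $\beta>0$ be its zero. Put $\beta_*=1$ if $\Phi$ is Lipschitz, and $\beta_*=\min(1,\beta)$ otherwise.

\begin{theorem}\label{T2}
For Eqs.~\eqref{baker} and \eqref{resp}, almost surely,
\begin{equation}
1-\hat\rho=N^{-\beta_*+o(1)},\qquad1-\corr(\hat f,\hat g)\le N^{-\beta_*+o(1)} .
\end{equation}
No mixture of Gaussian kernels with widths in $[N^{-2},1]$ gives $1-\hat\rho$ a larger decay exponent.
\end{theorem}

Before the proof, we apply this to the example of Ref.~\cite{SIA}:
\begin{equation}\label{ex}
(a_i)=(a,1-a),\quad(b_i)=(\tfrac12,\tfrac12),\quad G=\gamma y+\cos2\pi x_1,\quad0<\gamma<1 .
\end{equation}
Put $\gamma_c=\sqrt{a(1-a)}$ and
\[
\Gamma(s)=\big[2^{s-1}\big(a^{-s}+(1-a)^{-s}\big)\big]^{-1/2}.
\]
On $[0,1]$, this function decreases strictly from $1$ to $\gamma_c$.

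\begin{corollary}\label{C2}
For Eq.~\eqref{ex} and every $\gamma\in(0,1)$, we have $\Gamma(\beta_*)=\max(\gamma,\gamma_c)$ and $D_L=\Psi(\beta_*)$, where
\begin{equation}
\Psi(s)=\begin{cases}
1+\dfrac{\log2}{\log(1/\Gamma(s))}&\text{if }\Gamma(s)\le\frac12,\\[10pt]
2+\dfrac{\log(2\Gamma(s))}{\log(1/\gamma_c)}&\text{if }\Gamma(s)\ge\frac12
\end{cases}
\end{equation}
is continuous and strictly decreasing on $[0,1]$. If $\hat\beta=-\log(1-\hat\rho)/\log N$, truncated to $[0,1]$, then $\Psi(\hat\beta)\to D_L$ almost surely.
\end{corollary}

\begin{proof}
Here $P(s)=2\log(\gamma/\Gamma(s))$, so $\beta<1$ exactly when $\gamma>\gamma_c$. By reflection, suppose $a\le1/2$. The function $\varphi=y_*-\Phi\ge0$ vanishes at $0$ and satisfies
\[
\varphi(au)=\gamma\varphi(u)+1-\cos2\pi u .
\]
Hence $\varphi(a^n/2)\ge2\gamma^{n-1}$. So $\Phi$ is nonconstant, and it is not Lipschitz when $\gamma>\gamma_c\ge a$. This proves the first identity.

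The Lyapunov exponents are $\log2$, $\log\gamma_c$ and $\log\gamma$, with $\gamma_c\le1/2$. The Kaplan--Yorke definition of $D_L$ gives $\Psi$. Theorem~\ref{T2} gives the convergence.
\end{proof}

Thus the exponent leaves the value one at exactly the point where $D_L$ begins to grow. For $a=0.3$ this point is $\gamma_c\approx0.458$. At $\gamma=0.6$, the value used for cross validation in Ref.~\cite{SIA}, $\beta_*\approx0.67$.

\medskip
We turn to the proof of Theorem~\ref{T2}. By Theorem~\ref{T1} and Proposition~\ref{P1}, it suffices to show that $\delta(\bar\kappa)=N^{-\beta_*+o(1)}$. We put $\lambda=\bar\kappa/N$, so $N^{-1}\le\lambda=N^{-1+o(1)}$.

\begin{proof}[Proof of the upper bound]
The Lipschitz case is covered by the proof of Corollary~\ref{C1}(i), with $\tau=1$ and $p=2$. Otherwise put $s=\min(1,\beta)$.

Let $\mathcal C$ consist of the words for which $a_wb_w\le\lambda$ while no proper prefix has this property. Their intervals tile $[0,1]$, with $a_wb_w\asymp\lambda$ and $|w|\le CL$. Put $\Omega=\sum_{w\in\mathcal C}b_w\omega_w^2$. The Cauchy--Schwarz inequality applied to $\omega_w$ gives
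\begin{equation}
\Omega\le CL\lambda^s\sum_{|v|\le CL}b_v\gamma_v^2(a_vb_v)^{-s}\sum_{|v'|\le CL}b_{v'}^{1-s}a_{v'}^{2-s}\le CL^3\lambda^s .
\end{equation}
For the last step we used $P(s)\le0$ and $\sum_ib_i^{1-s}a_i^{2-s}\le\sum_ib_i^{1-s}a_i^s\le1$.

Fix $g\in\mathcal H_\ell$ with $V(g)>0$. Let $f_0$ interpolate $g\circ\Phi$ linearly between the endpoints of the $I_w$, $w\in\mathcal C$. Then
\[
\int|f_0-g\circ\Phi|^2d\mu_1\le C\Omega,\qquad\int_0^1|f_0'|^2\le C\sum_{w\in\mathcal C}\frac{\omega_w^2}{a_w}\le\frac{C\Omega}\lambda ,
\]
and $|f_0'|\le CN$.

Extend $f_0$ by constants and regard it as a function on the plane. Multiply it by a fixed smooth cutoff equal to one near the unit square, and apply a smooth low-pass filter at frequency $N^2$. The result $f$ differs from $f_0$ by $O(1/N)$ on the square. Equation~\eqref{sob} with $p=2$ gives $\|f\|^2\le CL(1+\Omega/\lambda)$. Hence $D(f,g)\le CL(\lambda+\Omega)\le CL^4\lambda^s$, while $T(f,g)\ge V(g)$.
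\end{proof}

Since $V(f)\le\|f\|^2$ and $V(g)\le C\|g\|^2$, we always have $\delta(\bar\kappa)\ge c\lambda$. This finishes the case $\beta_*=1$. For the rest of this section, assume that $\beta<1$ and $\Phi$ is not Lipschitz. We need three lemmas. The first selects the words that dominate Eq.~\eqref{press}.

\begin{lemma}\label{L1}
There are $\chi_a,\chi_b,\chi_\gamma>0$ with $\chi_\gamma<\chi_a$, and sets $\mathcal G_n$ of words of length $n$, such that uniformly for $w\in\mathcal G_n$,
\begin{gather}
a_w=e^{-n\chi_a+o(n)},\quad b_w=e^{-n\chi_b+o(n)},\quad\gamma_w=e^{-n\chi_\gamma+o(n)},\label{typ}\\
\sum_{w=vv'}a_{v'}/\gamma_{v'}\le C.\label{suffix}
\end{gather}
With $\Lambda=\chi_a+\chi_b$, they satisfy
\begin{equation}\label{mass}
\sum_{w\in\mathcal G_n}b_w\gamma_w^2=e^{-n\beta\Lambda+o(n)} .
\end{equation}
If $(a_i)\ne(b_i)$, then $\chi_b/\chi_a<\max_i(\log b_i/\log a_i)$.
\end{lemma}

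\begin{proof}
Up to a bounded error, $\log\gamma_w$ is a Birkhoff sum of a H\"older function on the full shift. This function is $\log|\partial_yG(u,\Phi(u))|$, where $u$ is the point coded by the shifted sequence. Bowen's theorem on Gibbs measures~\cite{Bowen} therefore gives an ergodic invariant measure $\nu$ with
\[
\nu[w]\asymp b_w\gamma_w^2(a_wb_w)^{-\beta}.
\]
Define the three exponents by the ergodic theorem for $\nu$. By the Shannon--McMillan--Breiman theorem, its entropy is $h=\chi_b+2\chi_\gamma-\beta\Lambda$. Since $(a_i)$ and $(b_i)$ are probability vectors, $h\le\min(\chi_a,\chi_b)$. Therefore
\[
2\chi_\gamma=h-(1-\beta)\chi_b+\beta\chi_a\le\beta h+\beta\chi_a<2\chi_a .
\]
In the two-sided extension of $\nu$, the sum of $a_{v'}/\gamma_{v'}$ over the finite pasts $v'$ thus converges almost surely. By stationarity, Eqs.~\eqref{typ} and \eqref{suffix} hold on a set $\mathcal G_n$ of $\nu$-measure at least $1/2$, for large $n$. Equation~\eqref{mass} follows from $b_w\gamma_w^2\asymp\nu[w](a_wb_w)^\beta$.

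Finally, $\chi_b/\chi_a$ is a mean of the ratios $\log b_i/\log a_i$ with positive weights. Because both vectors sum to one, these ratios are all equal only if $(a_i)=(b_i)$.
\end{proof}

The second lemma shows that the freedom to choose $g$ cannot hide the roughness of $\Phi$. Fix $n_0\asymp\log\log N$ so that $\omega_v\le\log^{-3}N$ for all words of length $n_0$.

\begin{lemma}\label{L2}
Fix $A$. Let $g\in\mathcal H_\ell$, $M=\max_Y|g'|>0$ and $\|g\|\le N^AM$. For large $N$, uniformly in $g$:
\begin{enumerate}
\item[(i)] there is $v$ of length $n_0$ with $|g'|\ge M/2$ on $\Phi(I_v)$;
\item[(ii)] for each $e\in\mathbb R$, there is $v$ of length $n_0$ with $|g-e|\ge M\log^{-3}N$ on $\Phi(I_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Gaussian $\ell$, the reproducing property gives $|g^{(j)}|\le C^j\sqrt{j!}\,\|g\|$. Let $\Pi$ be the Taylor polynomial of $g'$ of degree $j=\lceil\log N\rceil$ at a point of $Y$. On $Y$, both $|g'-\Pi|$ and $|g''-\Pi'|$ are at most $C^j\|g\|/\sqrt{j!}=o(M)$. Markov's inequality for polynomials states that $\max_Y|\Pi'|\le2j^2|Y|^{-1}\max_Y|\Pi|$. Hence $|g''|\le CM\log^2N$ on $Y$. For linear $\ell$ this bound is trivial.

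It follows that $|g'|\ge M/2$ on an interval $Y'\subset Y$ of length $c\log^{-2}N$. For (i), choose $v$ so that $\Phi(I_v)$ contains the midpoint of $Y'$. For (ii), one endpoint of $Y'$ has $|g-e|\ge cM\log^{-2}N$, and we choose $v$ so that $\Phi(I_v)$ contains it. In both cases $\Phi(I_v)$ has length $O(\log^{-3}N)$, which gives the claim.
\end{proof}

By the \emph{boxes over $w$} we mean the $\lfloor1/a_w\rfloor$ congruent rectangles obtained by cutting $I_w\times[0,1]$ horizontally. Their sides are $\asymp a_w$, and their $\mu$-measure is $\asymp a_wb_w$.

\begin{lemma}\label{L3}
Fix a degree $m$, let $n\asymp\log N$, and take $g$ and $v$ as in Lemma~\ref{L2}(i). The boxes $Q$ over $vw$, $w\in\mathcal G_n$, have sides $e^{-n\chi_a+o(n)}$ and measure $e^{-n\Lambda+o(n)}$. They satisfy
\begin{equation}\label{poly}
\sum_Q\ \min_{\deg\Pi\le m}\int_Q|g(\Phi(x_1))-\Pi(x)|^2d\mu\ge M^2e^{-n\beta\Lambda-o(n)} .
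\end{equation}
\end{lemma}

\begin{proof}
Since $n_0=o(n)$, the words $vw$ also satisfy Eq.~\eqref{typ}. They satisfy Eq.~\eqref{suffix} too, because the additional suffixes contribute at most $C^{n_0}a_w/\gamma_w=o(1)$. Hence $\omega_{vw}\le C\gamma_{vw}$. Put
\[
H(u)=\frac{g(\Phi(S_{vw}u))-g(\Phi(S_{vw}0))}{M\gamma_{vw}} .
\]
Write $\Delta$ for the increment between any two points of $[0,1]$. Equation~\eqref{dist} and Lemma~\ref{L2}(i) give
\begin{equation}\label{two}
c|\Delta\Phi|-C|\Delta u|\le|\Delta H|\le C(|\Delta\Phi|+|\Delta u|),\qquad H(0)=0 .
\end{equation}

By the Arzel\`a--Ascoli theorem, the functions satisfying Eq.~\eqref{two} form a compact subset of $C[0,1]$. None of them is a polynomial, since otherwise $\Phi$ would be Lipschitz. As $\mu_1$ has full support, this compact set has positive $L^2(\mu_1)$ distance from the polynomials of degree at most $m$.

The restriction of $\mu_1$ to $I_{vw}$ is $b_{vw}(S_{vw})_*\mu_1$. Applying the distance bound for each fixed $x_2$ shows that the term of $Q$ in Eq.~\eqref{poly} is at least $c_mM^2\gamma_{vw}^2\mu(Q)$. Now sum and use Eq.~\eqref{mass}.
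\end{proof}

\begin{proof}[Proof of the lower bound]
Only pairs with $D\le T/4$ matter. Since $T\le3V(g)+2D$, such a pair has $T\le6V(g)\le CM^2$. In particular, $\|g\|\le C\sqrt N\,M$, so Lemma~\ref{L2} applies.

Fix $\eta>0$, and use Lemma~\ref{L3} with $n=\lceil(1+3\eta)\log N/\Lambda\rceil$. The boxes have measure $N^{-1-3\eta+o(1)}$.

By the formula for the norm of a sum of kernels~\cite{Aronszajn}, we can write $f=\sum_jf_j$ with $\|f\|^2=L\sum_j\|f_j\|_j^2$. Here $\|\cdot\|_j$ is the norm for the width $2^{-j}$. Hence $\sum_j\|f_j\|_j\le\|f\|$. Split this sum at the width $\sigma_1=e^{-n\chi_a}N^\eta$.

For $2^{-j}\ge\sigma_1$, the derivatives of $f_j$ of order $m+1$ are bounded by $C_m\sigma_1^{-m-1}\|f_j\|_j$. Choose $m$ with $\eta(m+1)>1$. By Taylor's theorem, on each box the sum of these terms is within $N^{-1}\|f\|$ of a polynomial of degree at most $m$.

For $2^{-j}<\sigma_1$, let $x_Q$ maximize $|f_j|$ on the closure of $Q$. A disc of radius $R\sigma_1$, $R\ge1$, meets at most $R^2N^{2\eta+o(1)}$ boxes. So the Gram matrix of $k_{2^{-j}}$ at the points $x_Q$ has row sums, and hence norm, at most $N^{2\eta+o(1)}$. Consequently
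\[
\sum_Q\int_Qf_j^2\,d\mu\le\max_Q\mu(Q)\sum_Qf_j(x_Q)^2\le N^{-1-\eta+o(1)}\|f_j\|_j^2 .
\]
The sum of these terms thus has $L^2(\mu)$ norm at most $N^{-1/2}\|f\|$ on the union of the boxes.

Absorb the mean of $f-g$ into the polynomials. The left side of Eq.~\eqref{poly} is then at most $3\,(V(f-g)+2\lambda\|f\|^2)\le6D$. Therefore $D/T\ge N^{-\beta(1+3\eta)-o(1)}$. Since $\eta$ is arbitrary, Theorem~\ref{T2} follows.
\end{proof}

Finally, we compare $k_*$ with a single Gaussian width for the drive, keeping the same $\ell$. The comparison uses the correlation on new data, which is the criterion of cross validation itself. A large width cannot resolve $\Phi$, while a small width cannot reach the sparsely visited parts of the attractor. For a dissipative drive, no width avoids both losses.

\begin{theorem}\label{T3}
Suppose that $\beta_*<1$ and $(a_i)\ne(b_i)$. There is $c_*>0$ such that for each $A$, with probability tending to one,
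\begin{equation}\label{gap}
1-\corr(f,g)\ge N^{-\beta_*+c_*}
\end{equation}
holds simultaneously for all $\sigma>0$ and all $f=\sum_t\alpha_tk_\sigma(x_t,\cdot)$ and $g\in\mathcal H_\ell$ of positive variance with
\begin{equation}\label{tame}
\sum_t|\alpha_t|\le N^A\sqrt{V(f)},\qquad\|g\|\le N^A\sqrt{V(g)} .
\end{equation}
For any fixed $A'$, this covers every first solution of Eq.~\eqref{eig} with $k=k_\sigma$, $\sigma,\kappa\in[N^{-A'},N^{A'}]$ and $\hat\rho\ge N^{-A'}$, however $\sigma$ and $\kappa$ are selected.
\end{theorem}

\begin{proof}
Normalize $V(f)=V(g)=1$. Then $1-\corr(f,g)=V(f-g)/2$ and $M\ge1/|Y|$, so Lemma~\ref{L2} applies.

Put $d=\Lambda/\chi_a$. Let $i$ maximize $\log b_i/\log a_i$, and put $d_*=1+\log b_i/\log a_i$. Lemma~\ref{L1} gives $d_*>d$. Fix $K>2$ with $(K-2)d_*/d\ge K+1$. For a small $\eta\in(0,1/K)$, specified below, put $\sigma_0=N^{-(1-\eta)/d}$.

\emph{Case $\sigma\ge\sigma_0$.} Use Lemma~\ref{L3} with $n=\lceil(1-\eta/2)\log N/\Lambda\rceil$. The boxes have sides $\sigma_0N^{-\eta/(2d)+o(1)}$. Since $\|f\|_{k_\sigma}\le N^A$, on each box $f$ is within $N^{-1}$ of a polynomial of sufficiently large fixed degree. Equation~\eqref{poly} gives
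\[
V(f-g)\ge N^{-\beta+\beta\eta/2-o(1)}.
\]

\emph{Case $\sigma<\sigma_0$.} Take $n=\lceil(1-K\eta)\log N/\Lambda\rceil$, and choose $n'$ with $a_i^{n'}\asymp N^{-(K-2)\eta/d}$. For each $v$ of length $n_0$, consider the boxes over the words $vwi^{n'}$, $w\in\mathcal G_n$. Their sides are $\sigma_0N^{\eta/d+o(1)}$, and each has measure
\[
N^{-(1-K\eta)-(K-2)\eta d_*/d+o(1)}\le N^{-1-\eta+o(1)} .
\]
By Eqs.~\eqref{typ} and \eqref{mass}, their total measure is
\[
e^{-n(\beta\Lambda-2\chi_\gamma)+o(n)}\,b_i^{n'}=N^{-\beta+2\chi_\gamma/\Lambda+O(\eta)+o(1)} .
\]
Fix $\eta$, depending only on the system, so that this exceeds $N^{-\beta+\chi_\gamma/\Lambda}$ for large $N$.

A box contains a data point with probability at most $N\mu(Q)\le N^{-\eta+o(1)}$. There are only $N^{o(1)}$ words $v$. By Markov's inequality, with probability tending to one, the empty boxes carry at least half of the total measure for every $v$. This event does not depend on $\sigma$, $f$ or $g$.

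In an empty box over a word $w'$, keep the part that lies above $I_{w'12}$ and in the middle third of its height. This part carries the fraction $b_1b_2/3$ of the measure of the box. Its distance from all data points is at least $ca_{w'}\ge\sigma N^{\eta/(2d)}$. There $|f|\le N^A\exp(-N^{\eta/d}/2)$.

Choose $v$ by Lemma~\ref{L2}(ii) with $e=\E g-\E f$. On the retained parts, $|f-g+e|\ge M/(2\log^3N)$. Hence
\[
V(f-g)\ge N^{-\beta+\chi_\gamma/\Lambda-o(1)}.
\]
The two cases prove Eq.~\eqref{gap} for any $c_*<\min(\beta\eta/2,\chi_\gamma/\Lambda)$.

It remains to check Eq.~\eqref{tame} for the stated solutions of Eq.~\eqref{eig}. Normalize them by $\hat D(f,0)=\hat D(0,g)=1$, at the given $\kappa$. Then $\|f\|,\|g\|\le\sqrt{N/\kappa}$ and $|K_Y\alpha'|\le\sqrt N$. Without changing $f$, we may take
\[
\alpha=\hat\rho^{-1}(K_X+\kappa I)^{-1}K_Y\alpha'.
\]
So the coefficients of $f$, also after centering, are polynomially bounded in $N$.

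Both sample variances are at least $\hat\rho^2$. Thus each of $f$ and $g\circ\Phi$ takes two values differing by at least $\hat\rho$. These functions have polynomially bounded H\"older constants, and a ball of radius $R\le1$ centered in the square has $\mu$-measure at least $cR^C$. Therefore $V(f)$ and $V(g)$ are bounded below by a power of $N$, and Eq.~\eqref{tame} holds for some $A$.
\end{proof}

Theorem~\ref{T3} applies to the example of Ref.~\cite{SIA}, where $a=0.3$, for every $\gamma\in(\gamma_c,1)$. Throughout this range, the error $1-\corr$ of a cross-validated Gaussian kernel for the drive exceeds that of $k_*$ by a factor of at least $N^{c_*-o(1)}$, with probability tending to one.

\section{Conclusions}

We have shown that Kernel CCA can characterize GS without a choice of width for the drive and without testing data. For driven baker's maps, its first eigenvalue follows an exact power law. In the original example, the exponent is in one-to-one correspondence with the Lyapunov dimension. For a dissipative drive with $\beta_*<1$, no single width attains the same accuracy.

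The results are asymptotic, and no numerical tests are reported. The formula for $D_L$ is specific to Eq.~\eqref{ex} and uses the value of $a$. Theorems~\ref{T2} and~\ref{T3} keep the response kernel fixed. If both widths vary, as in Ref.~\cite{SIA}, Proposition~\ref{P1} applied to each signal still shows that the scale-free kernel matches the best value of $1-\hat\rho$ up to logarithmic factors, but we have not determined the exact exponent. Extending the exact law to smooth hyperbolic attractors, for which Theorem~\ref{T1} and Corollary~\ref{C1} already hold, is a natural next problem.

\end{document}
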